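# Complex β-ensembles: generic regularity, multi-cut asymptotics and Lee–Yang zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study β-ensembles with a complex polynomial potential, for every even β and every degree. We prove that the critical potentials form a Lebesgue null set, as expected by Guionnet, Kozlowski and Little. We obtain the all-order asymptotic expansion of the partition function at every non-critical potential, with any number of cuts. It follows that the free energy exists almost everywhere and is given by the max–min energy. We also find the limiting distribution of the zeros of the partition function in the whole parameter space.

## 1. Introduction

Fix $d\ge3$, an even integer $\beta=2b>0$, and two distinct $d$-th roots of unity. An *admissible contour* is an oriented simple piecewise $C^1$ curve that comes from infinity along the ray through the first root and leaves along the ray through the second. For $t\in\mathbb C^{d-1}$ put
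$$V_t(z)=\frac{z^d}{d}+\sum_{k=1}^{d-1}t_kz^k,\qquad Z_N(t)=\int_{\Gamma^N}\prod_{a<a'}(z_a-z_{a'})^\beta\prod_{a=1}^N e^{-N\beta V_t(z_a)}dz_a .$$
The function $Z_N$ is entire and does not depend on the admissible contour $\Gamma$. Let
$$\mathcal D(\nu)=-\iint\log|z-w|\,d\nu\,d\nu,\qquad I_t(\nu)=\mathcal D(\nu)+2\int\operatorname{Re}V_t\,d\nu,\qquad E(t)=\sup_\Gamma\min_\nu I_t(\nu),$$
where $\nu$ runs over probability measures on $\Gamma$.

An *S-pair* consists of an admissible $\Gamma$ and a probability measure $\mu$ whose support $S\subset\Gamma$ is a finite union of compact analytic arcs, subject to two conditions.

- For some constant $\ell$, the function $U(z)=\operatorname{Re}V_t(z)-\int\log|z-w|\,d\mu(w)-\ell$ vanishes on $S$ and is nonnegative on $\Gamma$.
- The square of $y(z)=V_t'(z)-\int(z-w)^{-1}d\mu(w)$ is a polynomial $R$, and $d\mu=y_+dz/(\pi i)$.

We use the following result of Kuijlaars–Silva and Gonchar–Rakhmanov [KS, Theorems 2.3 and 2.4].

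**Fact.** *For every $t$ an S-pair exists. All S-pairs have the same measure $\mu_t$, and $I_t(\mu_t)=E(t)$.*

In [KS] contours may branch and have curved ends. The ends can be straightened inside $\{U>0\}$, and passing to a simple subcontour cannot lower the minimal energy. So a maximiser may be taken admissible in our sense.

Call $t$ *regular* if $R$ has no multiple zero on $S$ and $\Gamma$ can be chosen with $U>0$ on $\Gamma\setminus S$. Otherwise call it *critical*.

### Previous results

On the real line, Kuijlaars and McLaughlin [KM] proved that regularity is generic. The multi-cut theta-function asymptotics predicted in [BDE, E] were proved for real potentials by Shcherbina [S1] and, to all orders, by Borot and Guionnet [BG].

For complex potentials, Bertola [B] constructed S-pairs by deformation and studied the boundaries of the regular cells. Openness of the regular set is proved in [BBGMT]. For $\beta=2$, Riemann–Hilbert methods give the asymptotics of the associated orthogonal polynomials [BM]. Complete phase diagrams are known for cubic and even quartic potentials [BBDY, BT, BGM].

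For general even $\beta$, the best result I know is that of Guionnet, Kozlowski and Little [GKL]. They prove an all-order expansion of $Z_N$ when $t$ is regular and $S$ is **one arc**. In particular $N^{-2}\log|Z_N|\to-bE$ in that case. They also record the expectation that critical potentials have Lebesgue measure zero.

### New results

**Theorem A.** *The critical set is closed and is contained in a countable union of real-analytic submanifolds of $\mathbb C^{d-1}$ of positive codimension. In particular it is Lebesgue null and nowhere dense.*

At a regular $t$, the support consists of $q$ disjoint arcs $S_j$, with masses $\varepsilon_j$ (Lemma 1). Write $R=M^2\Pi$ with $M,\Pi$ monic and $\Pi$ squarefree. Let $X$ be the compact Riemann surface of $\sqrt\Pi$. It has genus $g=q-1$, and its first sheet is $\mathbb C\setminus S$.

For $w$ preceding $z$ on $S$, let $\Lambda(z,w)=\Lambda(w,z)$ be any branch of $\log(z-w)$ that is continuous in $(z,w)$ and locally in $t$. Put $\psi=d\mu/dz$, with $\operatorname{Im}\log\psi(z)=-\lim_{w\to z}\operatorname{Im}\Lambda(z,w)$. We write $\rho(f)=\int f\,d\rho$, and $\Lambda(\rho,\rho')=\iint\Lambda\,d\rho\,d\rho'$ for this and other kernels. Define
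$$\mathcal I=2\mu(V_t)-\Lambda(\mu,\mu),\qquad \mathcal S=\mu(\log\psi),\qquad \ell_j=V_t(z)-\int\Lambda(z,w)\,d\mu(w)\quad(z\in S_j).$$
Each $\ell_j$ is constant because $y_++y_-=0$. We have $\operatorname{Re}\ell_j=\ell$ and $\operatorname{Re}\mathcal I=E$.

Throughout, $m\in\mathbb R^q$ has sum zero and is identified with $(m_1,\dots,m_g)$. Let $\rho_m$ be the complex measure on $S$ with $\rho_m(S_j)=m_j$ whose Cauchy transform times $dz$ is a holomorphic differential on $X$. Define a symmetric matrix $\tau$ by
$$i\pi\,m\cdot\tau m=\Lambda(\rho_m,\rho_m).$$
It is a Riemann period matrix of $X$ (Lemma 4). For a polynomial $p$ put
$$\Theta_N[p]=\sum_{m\in\mathbb Z^g-N(\varepsilon_1,\dots,\varepsilon_g)}p(m)\exp\Big(i\pi b\,m\cdot\tau m-\beta N\sum_{j=1}^qm_j\ell_j+(b-1)\rho_m(\log\psi)\Big).$$
Finally, let
$$c_\beta=(b-1)\log b+b\log\tfrac{2\pi}{e}-\log (b-1)!,\qquad e_\beta=\tfrac1{12}(b+b^{-1}-3),$$
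$$\mathcal N_N(t)=N^{bN+1/2+qe_\beta}\exp\big(-bN^2\mathcal I+N[(b-1)\mathcal S+c_\beta]\big).$$

**Theorem B.** *Near any regular point there are a continuous nonvanishing function $C(t)$ and polynomials $p_0=1,p_1,p_2,\dots$ in $m$, with coefficients continuous in $t$, such that for every $J$, uniformly in $t$,*
$$Z_N(t)=C(t)\,\mathcal N_N(t)\Big(\sum_{k=0}^JN^{-k}\Theta_N[p_k]+O(N^{-J-1})\Big).$$

For $q=1$ this is the expansion of [GKL].

**Theorem C.**

1. *$E$ is $C^1$ and $-E$ is plurisubharmonic on $\mathbb C^{d-1}$. We have $N^{-2}\log|Z_N|\to-bE$ in $L^1_{\rm loc}$ and almost everywhere. In fact $\log|Z_N(t)|=\log|\mathcal N_N(t)|+O(\log N)$ for almost every $t$.*

2. *The zero currents $N^{-2}[Z_N=0]$ converge to $-b\frac i\pi\partial\bar\partial E$, which is absolutely continuous. At regular points*
$$-\frac{\partial^2E}{\partial t_k\,\partial\bar t_l}=4\pi\sum_{a=1}^g\omega_{ak}\overline{\omega_{al}} .\tag{1}$$
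*Here $\omega_1,\dots,\omega_g$ are holomorphic differentials on $X$, orthonormal for $i\int\omega\wedge\overline{\omega'}$, and $\omega_a=\sum_{k\ge1}\omega_{ak}z^{-k-1}dz$ near infinity on the first sheet.*

3. *On a dense $G_\delta$ subset of the regular region with $q\ge2$, $\liminf N^{-2}\log|Z_N(t)|=-\infty$. So "almost everywhere" cannot be replaced by "at every regular point".*

For example, take $V=z^3/3+t_1z$, to which every cubic reduces by translation. The number of zeros per unit area, divided by $N^2$, tends weakly to $\beta\big/\int_{\mathbb C}|R|^{-1}dA$ in the two-cut region and to zero elsewhere.

We do not treat asymptotics at a fixed critical $t$, or linear combinations of contours.

### Method

The starting point is continuation in parameter space, as used by Barhoumi, Celsus and Deaño [BCD] for the kissing polynomials, following Tovbis–Venakides–Zhou, Bertola and Bertola–Tovbis. The conditions that $y\,dz$ have imaginary periods have a nondegenerate Jacobian. Continuation breaks down only when a saddle point reaches the level $U=0$. In [BCD], an explicit genus-zero formula shows that this happens only on curves. We obtain the required transversality in every genus from the exact differential $d\sqrt\Pi$. Continuation also shows that varying $t$ moves the arguments of the theta function in all directions, which gives the lower bounds in Theorem C.

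Theorem B uses Shcherbina's change of variables [S2], a Grunsky-type inequality as in [CJ], and loop equations as in [J, BG]. That the phase of the integrand is quadratic in the fluctuations was observed in [GKL]. For the pluripotential view of Lee–Yang zeros see [BLR].

## 2. Continuation in parameter space

A holomorphic differential with imaginary periods vanishes. Hence:

**(P)** *A meromorphic differential with imaginary periods is determined by its principal parts.*

We use $R=M^2\Pi$ and $X$ at critical points too. Any first-order variation of $y=M\sqrt\Pi$ has the form
$$\dot y\,dz=\big(\Pi\dot M+\tfrac12M\dot\Pi\big)\frac{dz}{\sqrt\Pi},\tag{2}$$
which is holomorphic on $X$ except at the two points $\infty_\pm$.

**Lemma 1.** *For every $t$, the form $y\,dz$ has imaginary periods, $\deg\Pi\ge2$, and*
$$|U(z)|=\Big|\operatorname{Re}\int_a^z\sqrt R\,\Big|\quad\text{whenever }U(a)=0.\tag{3}$$
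*If $R$ has no multiple zero on $\{U=0\}$, then $t$ is regular. If $t$ is regular, then $S$ is a disjoint union of analytic arcs whose endpoints are the zeros of $\Pi$. In that case $\Gamma$ can be chosen to continue these arcs analytically a little beyond their endpoints.*

*Proof.* The set $\mathbb C\setminus S$ is connected, and $y$ changes sign across $S$. So $y$ is not a polynomial, $R$ has zeros of odd order, and these lie in $S$. The function equal to $U$ on the first sheet and $-U$ on the second is a single-valued primitive of $\operatorname{Re}(y\,dz)$. This proves the first statement.

Suppose $U(a)=0$ and $R$ vanishes to order $k\ge0$ at $a$. By (3), $|U|=|\operatorname{Re}\zeta^{(k+2)/2}|$ in a local coordinate. Thus $k+2$ rays separate sectors on which $U$ has constant sign. Since $U$ is superharmonic, no two adjacent sectors are positive, and $S$ consists locally of the rays between two negative sectors.

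For $k=1$, three negative sectors are impossible because $S$ lies on a simple curve. So we may take $U=\operatorname{Re}\zeta^{3/2}$, with $S$ the negative axis. This gives the structure of $S$.

Suppose no multiple zero lies on $\{U=0\}$. Then $\nabla U\ne0$ on $\{U=0\}\setminus S$. Choose a smooth $\chi\ge0$ that is positive exactly on a large open disc minus $S$, and vanishes to infinite order elsewhere. The time-one flow of $\chi\nabla U$ fixes $S$ and pushes $\Gamma\setminus S$ into $\{U>0\}$. So $t$ is regular.

Finally, near an endpoint, $\Gamma\setminus S$ lies in the convex sector $|\arg\zeta|<\pi/3$. Replace the piece from the endpoint to its last exit from a small disc by two segments, the first on the positive axis. ∎

Let $d\sigma=\frac2\pi\sqrt{1-x^2}\,dx$ on $[-1,1]$. We also write $\sigma(x)$ for its density. Let $D_r$ be the open ellipse with foci $\pm1$ and sum of semi-axes $r$.

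**Lemma 2 (continuation).** *If $t^0$ is regular, then all nearby $t$ are regular with the same $q$, and $M,\Pi$ are real-analytic in $t$. For some $r>1$ there are univalent maps $\gamma_1,\dots,\gamma_q$ near $\overline{D_r}$, real-analytic in $t$ and with disjoint images, such that*
$$\mu_t=\sum_j\varepsilon_j(\gamma_j)_*\sigma .$$
*For small $\delta>0$, $\Gamma$ can be chosen to contain $S^\delta=\bigcup_j\gamma_j([-1-\delta,1+\delta])$, with $U\ge c_\delta(1+|z|)$ on $\Gamma\setminus S^\delta$, uniformly in $t$.*

*Proof.* For monic $(M,\Pi)$ near the given pair, define $t$ and $T$ by
$$M\sqrt\Pi=V_t'-T/z+O(z^{-2}).\tag{4}$$
Send $(M,\Pi)$ to $t$, $T$ and the real parts of $2g$ basic periods of $y\,dz$. Source and target both have real dimension $2(d+g)$. A vector in the kernel of the derivative has $\dot y=0$ by (P). Since $M$ and $\Pi$ are coprime and $\deg\dot\Pi<\deg\Pi$, (2) gives $\dot\Pi=\dot M=0$. The inverse function theorem therefore gives a real-analytic family $y_t$ with $T=1$ and imaginary periods.

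Let $\mathfrak a_j$ be a positive loop around $S_j$ and put $\varepsilon_j=-\frac1{2\pi i}\oint_{\mathfrak a_j}y_t\,dz$. These numbers are real, positive by continuity, and sum to one. Let $a_j$ be the zero of $\Pi$ that continues the initial point of $S_j$. Define $\gamma_j$ by
$$\int_{a_j}^{\gamma_j(x)}y_t\,dz=2\varepsilon_j\int_{-1}^x\sqrt{u^2-1}\,du .$$
At $t^0$ this matches the distribution functions of $\mu|_{S_j}$ and $\varepsilon_j\sigma$.

Near interior points of $[-1,1]$ the equation is solved by the inverse function theorem. Near $-1$ it is solved after taking $2/3$ powers. Near $1$, the definition of $\varepsilon_j$ lets us start both integrals at the terminal endpoints and do the same. Hence $\gamma_j$ is holomorphic near $[-1,1]$ and real-analytic in $t$. At $t^0$ it is injective on $[-1,1]$ with nonvanishing derivative. It is therefore univalent on a fixed neighbourhood for $t$ near $t^0$.

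Put $\mu=\sum\varepsilon_j(\gamma_j)_*\sigma$. Its Cauchy transform is $V_t'-y_t$, by the jump relation and Liouville's theorem. The period conditions show that $U=\operatorname{Re}\int_{a_1}^zy_t\,dz$ vanishes on all the arcs. For real $x$ with $|x|>1$,
$$U(\gamma_j(x))=2\varepsilon_j\int_1^{|x|}\sqrt{u^2-1}\,du>0.$$
Move the contour of Lemma 1 by a small compactly supported diffeomorphism equal to $\gamma_{j,t}\circ\gamma_{j,t^0}^{-1}$ near each arc. Away from the arcs, $U>0$ persists by continuity and by growth at infinity. We obtain an S-pair with the strict inequality, and $\mu=\mu_t$ by the Fact. ∎

### Proof of Theorem A

The critical set is closed by Lemma 2. By Lemma 1, at a critical $t$ the polynomial $R$ has a multiple zero $z_*$ with $U(z_*)=0$.

Fix a pattern of multiplicities for a monic polynomial of degree $2d-2$, with some odd multiplicities, and mark a multiple zero $z_*$. There are finitely many choices. The distinct zeros parametrise a complex manifold, on which (4) defines $t$ and $T$. Let $\mathcal B$ be the subset on which:

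- $T=1$;
- all periods of $y\,dz$ are imaginary;
- if $z_*$ has even order, $\operatorname{Re}\int_{z_*^-}^{z_*^+}y\,dz=0$, where $z_*^\pm\in X$ lie over $z_*$.

Every critical $t$ lies in the image of one of these sets. Each $\mathcal B$ is real-analytic, hence a countable union of real-analytic manifolds $Y$.

For a tangent vector to $Y$, the differential (2) has imaginary periods and equals $\pm d\dot V+O(z^{-2})dz$ at $\infty_\pm$. By (P) it is determined by $\dot V$. If $\dot V=0$, then $\dot R=0$, so the tangent vector is zero. Thus $t:Y\to\mathbb C^{d-1}$ is an immersion, and it suffices to exclude $\dim Y=2d-2$.

In that case every $\dot V$ of degree at most $d-1$ without constant term occurs. For $c\in\mathbb C$, let $\dot V$ be the nonconstant polynomial part of $c\sqrt\Pi$. Its degree is $d-1-\deg M$, so it is allowed. Exact differentials have zero periods, so (P) gives
$$\dot y\,dz=c\,d\sqrt\Pi,\qquad\text{that is,}\qquad \Pi\dot M+\tfrac12M\dot\Pi=\tfrac c2\,\Pi'.$$

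If $z_*$ has odd order, then $M(z_*)=\Pi(z_*)=0$ and $\Pi'(z_*)\ne0$. This is a contradiction for $c\neq0$.

If $z_*$ has even order, differentiate the last condition defining $\mathcal B$. There are no endpoint terms, because $y(z_*^\pm)=0$. We get $\operatorname{Re}\big(c\sqrt{\Pi(z_*)}\big)=0$ for all $c$, although $\Pi(z_*)\ne0$. This is again a contradiction. ∎

### Dependence on the parameters

**Lemma 3.** *The supports of $\mu_t$ are locally uniformly bounded. Both $\mu_t$ (weakly) and $E(t)$ are continuous on $\mathbb C^{d-1}$.*

*Proof.* Cauchy transforms of probability measures are bounded in $L^1(|z|<1)$. Hence $\int_{|z|<1}|R|^{1/2}dA$ is locally bounded in $t$, and so are the coefficients and zeros of $R$. Each component of $S$ contains a zero of $R$, the density is $|R|^{1/2}/\pi$, and the mass is one. So the supports are locally bounded.

Let $t^n\to t$. Since $|\nabla U_n|=|R_n|^{1/2}$, we may pass to a subsequence with $R_n\to R$, $\mu_n\to\mu$, and $U_n\to U$ locally uniformly. The formula defining $U$, the identity $y^2=R$, and (3) persist, and $U=0$ on $\operatorname{supp}\mu$. So does the local description by rays and sectors. The identity $I_t(\mu)=\ell+\mu(\operatorname{Re}V_t)$ gives $E(t^n)\to I_t(\mu)$.

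On a fixed admissible contour, $I_{t^n}\ge(1-o(1))I_t-o(1)$, since $\deg(V_{t^n}-V_t)<d$. Using an optimal contour for $t$, we get $I_t(\mu)\ge E(t)$.

Outside a fixed large disc, $\{U_n\ge0\}$ consists of $d$ curvilinear sectors, each meeting the boundary circle in an arc. So the two prescribed rays are joined within $\{U_n\ge0\}$ inside the closed disc. A Hausdorff limit joins them within $\{U\ge0\}$. By its local description, this set then contains an admissible contour $\Gamma'$. The equilibrium measure $\nu$ of $\Gamma'$ satisfies
$$E(t)\ge I_t(\nu)=I_t(\mu)+2\nu(U)+\mathcal D(\nu-\mu)\ge E(t)+\mathcal D(\nu-\mu).$$
Hence $\nu=\mu$ and $I_t(\mu)=E(t)$. So $(\Gamma',\mu)$ is an S-pair and $\mu=\mu_t$. ∎

**Lemma 4.** *Near a regular point:*

(a) *$E$ is real-analytic, $\partial E/\partial t_k=\mu_t(z^k)$, and (1) holds.*

(b) *$\operatorname{Im}\tau>0$, and $\tau$ is a period matrix of $X$.*

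(c) *The map $\Psi(t)=\big(\varepsilon_j,\ \beta\operatorname{Im}(\ell_j-\ell_q)\big)_{j\le g}\in\mathbb R^{2g}$ is a submersion.*

*Proof.* (a) By Lemma 2, $E=I_t\big(\sum\varepsilon_j(\gamma_j)_*\sigma\big)$ is real-analytic. In its derivative, the variation of $\varepsilon$ contributes $2\ell\sum\dot\varepsilon_j=0$. The variation of $\gamma$ contributes $\operatorname{Re}\int\dot\gamma\,(y_++y_-)\,d\mu=0$. Hence $\dot E=2\operatorname{Re}\mu(\dot V)$.

The differential $\eta_l=\partial_{\bar t_l}(y\,dz)$ is holomorphic. Its coefficient of $z^{-k-1}dz$ is $-\partial_{t_k}\partial_{\bar t_l}E$. Since the periods of $y\,dz$ are imaginary, $\partial_{t_l}(y\,dz)+\bar\eta_l$ is exact. Its primitive is $\pm z^l+O(1)$ at $\infty_\pm$. Stokes' theorem gives $i\int\omega_a\wedge\bar\eta_l=4\pi\omega_{al}$. Thus $\eta_l=4\pi\sum_a\overline{\omega_{al}}\,\omega_a$, which is (1).

(b) The potential $\Lambda\rho_m=\int\Lambda(\cdot,w)\,d\rho_m(w)$ is constant on each arc, because the Cauchy transform changes sign across $S$. Also $\rho_m-\bar\rho_m$ has zero mass on each arc. So for $m\ne0$,
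$$\operatorname{Re}\Lambda(\rho_m,\rho_m)=\operatorname{Re}\Lambda(\rho_m,\bar\rho_m)=-\mathcal D(\operatorname{Re}\rho_m)-\mathcal D(\operatorname{Im}\rho_m)<0.$$

Join $a_j$ to $a_q$ by a path in $\mathbb C\setminus S$, and return on the second sheet to get a cycle $\mathfrak b_j$. The cycles $\mathfrak a_j,\mathfrak b_j$, $j\le g$, form a homology basis. It is canonical up to a common sign and addition of $\mathfrak a$-cycles to the $\mathfrak b_j$. Continuing $\log(z-w)$ along the path gives, for $\rho=\mu$ or $\rho_m$,
$$\Lambda\rho(a_q)-\Lambda\rho(a_j)=\int_{a_j}^{a_q}\!\int\frac{d\rho(w)}{z-w}\,dz+i\pi\sum_kn_{jk}\,\rho(S_k),\tag{5}$$
with fixed integers $n_{jk}$. Taking $\rho=\rho_m$ shows that $\pm\tau$ differs from a period matrix by an integer symmetric matrix. Since $\operatorname{Im}\tau>0$, the sign is plus.

(c) By (5) with $\rho=\mu$, $\Psi$ is an invertible affine function of the periods of $y\,dz$. The forms $z^kdz/\sqrt\Pi$, $0\le k\le2g$, span $H^1(X\setminus\{\infty_\pm\},\mathbb C)$. So any $2g$ imaginary periods are realised by a residue-free combination of them. Its principal parts are $\pm d\dot V$ with $\deg\dot V\le g\le d-2$. By (P) it is the variation of $y\,dz$ in the direction $\dot V$. ∎

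## 3. Estimates for positive measures

**Lemma 5.** *Locally uniformly near a regular point, for small fixed $\delta$, the integral of the modulus of the integrand of $Z_N$ over $\Gamma^N\setminus(S^\delta)^N$ is $O(e^{-cN})$ times its integral over $(S^\delta)^N$.*

*Proof.* In each variable the integrand is $f^\beta$, where $f=pe^{-NV_t}$ and $p$ is a polynomial of degree less than $N$. The maximum principle for $\log|f|+NU$ off $S$ gives $|f|\le\|f\|_Se^{-NU}$. Since $U$ is locally Lipschitz, Cauchy's estimate gives $|f'|\le CN\|f\|_S$ on $S$. Hence
$$\int_S|f|^\beta|dz|\ge \frac cN\|f\|_S^\beta,\qquad \int_{\Gamma\setminus S^\delta}|f|^\beta|dz|\le Ce^{-cN}\|f\|_S^\beta .$$
Apply this to each variable in turn. ∎

Now consider the Gaussian ensemble on $\mathbb R^n$, with density $G_n^{-1}\prod_{a<a'}|x_a-x_{a'}|^\beta e^{-n\beta\sum x_a^2}$. Let $\mathcal A_\delta$ be the event $\max|x_a|\le1+\delta$. The same proof gives $\mathbb P(\mathcal A_\delta^c)=O(e^{-cn})$. With $T_k$ the Chebyshev polynomials, put
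$$L=\sum_a\delta_{x_a},\qquad\nu=L-n\sigma,\qquad\varphi_k=\sqrt{2/k}\;T_k,\qquad\xi_k=\nu(\varphi_k).$$
A signed measure $\rho$ on $[-1,1]$ of mass zero and finite energy satisfies
$$\mathcal D(\rho)=\sum_{k\ge1}\rho(\varphi_k)^2.\tag{6}$$

We use three standard results.

- For $f\in C_c^\infty$, $\nu(f)$ converges in law [J].
- $L/n$ satisfies a large deviation principle at speed $n^2$, with rate at $\rho$ at least $b\,\mathcal D(\rho-\sigma)$ [AGZ, Theorem 2.6.1].
- If a probability density on the chamber $x_1<\dots<x_n$ has $-\operatorname{Hess}\log\ge n\beta$, then $L(f)-\mathbb EL(f)$ is sub-Gaussian with variance parameter $\|f'\|_\infty^2/\beta$ (Bakry–Émery).

Write $h^{[1]}(x,x')=\frac{h(x)-h(x')}{x-x'}$ and $\Xi h(x)=2xh(x)-\int h^{[1]}(x,x')\,d\sigma(x')$. For a test function $F(x_1,\dots,x_n)$, integration by parts gives the loop equation
$$n\beta\,\mathbb E[F\,\nu(\Xi h)]=\mathbb E\Big[\sum_ah(x_a)\partial_{x_a}F+F\big((1-b)L(h')+b\,h^{[1]}(\nu,\nu)\big)\Big].\tag{7}$$
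For $h_k=T_k'/\sqrt{2k^3}$, the classical Chebyshev integrals give
$$\Xi h_k=\varphi_k,\qquad\sigma(h_k\varphi_l')=\delta_{kl},\qquad\sigma(h_k')=-s_k,\qquad s_k:=-\sqrt{2/k}\;1_{k\text{ even}}.\tag{8}$$
Also $\log\sigma(x)=\text{const}+\sum_ks_k\varphi_k(x)$.

**Lemma 6.**

(a) *For $r>1$ there are $\delta,c_1>0$ with $\sup_n\mathbb E\big[1_{\mathcal A_\delta}\exp\big(c_1\sum_kr^{-k}\xi_k^2\big)\big]<\infty$.*

(b) *For $K\ge1$ and $0<\theta<1$ there is $\delta>0$ with $\sup_n\mathbb E\big[1_{\mathcal A_\delta}\exp\big(\theta b\sum_{k\le K}\xi_k^2\big)\big]<\infty$.*

*Proof.* For $f\in C_c^\infty$, tightness and concentration show that $\mathbb E\nu(f)$ is bounded in $n$. By the Banach–Steinhaus theorem there is $k_0$ such that
$$|\mathbb E\nu(f)|\le C\|f\|_{C^{k_0}}\tag{9}$$
for smooth $f$ supported in $[-3,3]$. Let $0\le\chi_0\le1$ be such a function, equal to one on $[-2,2]$. Since $|\nu((1-\chi_0)f)|\le-\|f\|_\infty\nu(\chi_0)$, (9) holds without the support restriction.

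(a) Cut $\varphi_k$ off in a sufficiently small neighbourhood of $[-1,1]$. The resulting $\tilde\varphi_k$ has $C^{k_0}$ norm $O(r^{k/4})$. By (9) and concentration, $\mathbb E\exp\big(c\,r^{-k/2}\nu(\tilde\varphi_k)^2\big)\le2$ for some $c>0$. Apply Jensen's inequality with weights proportional to $r^{-k/2}$.

(b) Put $\zeta=\big(\nu(\Xi(\chi_0h_k))\big)_{k\le K}$, which equals $(\xi_k)_{k\le K}$ on $\mathcal A_1$. For $\lambda\in\mathbb R^K$ let $h=\chi_0\sum\lambda_kh_k$ and $f=\Xi h$. Let $\mathbb E_u$ be the expectation tilted by $e^{u\nu(f)}$, $0\le u\le1$.

If $|\lambda|\le\eta_0n$ with $\eta_0$ small, the tilted density satisfies the Hessian bound. Since $\partial_u\mathbb E_u\nu(f_1)=\operatorname{Cov}_u(L(f_1),L(f))$, (9) gives
$$\mathbb E_u|\nu(f_1)|^2\le C\|f_1\|^2_{C^{k_0}}(1+|\lambda|)^2 .$$
Insert the Fourier representation of $h'$ in $h^{[1]}(x,x')=\int_0^1h'(ax+(1-a)x')\,da$. This yields $\mathbb E_u|h^{[1]}(\nu,\nu)|\le C|\lambda|(1+|\lambda|)^2$. Now use (7) with $F=e^{u\nu(f)}$, noting that $\sigma(hf')=|\lambda|^2$, and integrate in $u$:
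$$\log\mathbb Ee^{\lambda\cdot\zeta}\le\frac{|\lambda|^2}{2\beta}+C|\lambda|+C\frac{|\lambda|^3}n .$$
Fix $\theta<\theta'<1$. Chernoff's bound and a finite net of directions give $\eta>0$ such that $\mathbb P(|\zeta|\ge x)\le Ce^{-\theta'bx^2}$ for $0\le x\le\eta n$. This controls the contribution of $|\zeta|\le\eta n$.

Apply (6) on $[-1-\delta,1+\delta]$ after rescaling. The change of basis in degrees at most $K$ tends to the identity as $\delta\to0$. So for small $\delta$, every probability measure $\rho$ on this interval satisfies
$$\mathcal D(\rho-\sigma)\ge\theta'\sum_{k\le K}(\rho-\sigma)(\varphi_k)^2 .$$
By Varadhan's upper bound, the contribution of $\mathcal A_\delta\cap\{|\zeta|\ge\eta n\}$ is at most $\exp\big(-b(\theta'-\theta)\eta^2n^2+o(n^2)\big)$. ∎

## 4. Proof of Theorem B

All estimates are uniform for $t$ near a fixed regular point. The small number $\delta$ is chosen in Step 2.

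Choose a smooth function $0\le\chi_1\le1$, supported in $[-1-\delta,1+\delta]$ and equal to one on $[-1-\delta/2,1+\delta/2]$. Define $Z_N^\chi$ by restricting $Z_N$ to $(S^\delta)^N$, writing $z_a=\gamma_j(x_a)$, and inserting $\chi=\prod_a\chi_1(x_a)$.

### Step 1. An exact reduction to Gaussian ensembles

We work on the disjoint union of $q$ copies of $D_r$. Let $\sigma_j$ be the semicircle law on the $j$-th copy, and identify $\mu$ with $\sum\varepsilon_j\sigma_j$. For $x$ in copy $j$ and $x'$ in copy $k$, set
$$W(x,x')=\Lambda(\gamma_j(x),\gamma_k(x'))-\delta_{jk}\log|x-x'| .$$
By Lemma 2, $W$ extends holomorphically to a neighbourhood of each $\overline{D_r}\times\overline{D_r}$. On copy $j$ put $w(x)=W(x,x)=\log\gamma_j'(x)$ and $v=\log\varepsilon_j-w$. Then $\log\psi\circ\gamma_j=v+\log\sigma$.

Let $e_0=\mathcal D(\sigma)=\frac14+\log2$. On $[-1,1]$ we have $\int\log|x-x'|\,d\sigma(x')=x^2-e_0-\frac14$. The definition of $\ell_j$ and analytic continuation give
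$$V_t(\gamma_j(x))=\ell_j+\int W(x,x')\,d\mu(x')+\varepsilon_j\big(x^2-e_0-\tfrac14\big).\tag{10}$$

Suppose $n_j$ variables lie on copy $j$, with counting measure $L_j$. Put
$$m_j=n_j-N\varepsilon_j,\qquad\nu_j=L_j-n_j\sigma_j,\qquad\rho=L-N\mu=\nu+\sum_jm_j\sigma_j ,$$
where $L=\sum L_j$ and $\nu=\sum\nu_j$. Since $\beta$ is even, the integrand is the product of the $q$ real Vandermonde factors and the exponential of
$$bW(L,L)+(1-b)L(w)-N\beta L(V_t\circ\gamma).$$
By (10) and $\sigma(x^2)=\frac14$, this exponent equals
$$\sum_j\Big(-\beta n_jL_j(x^2)+b\big(e_0+\tfrac12\big)n_j^2\Big)-bN^2\mathcal I-\beta N\sum_jm_j\ell_j+(1-b)L(w)+b\mathcal Q,$$
where
$$\mathcal Q=W(\rho,\rho)+2\sum_jm_j\nu_j(x^2)-e_0\sum_jm_j^2 .$$

Mehta's integral gives
$$G_n=(2n\beta)^{-n/2-bn(n-1)/2}(2\pi)^{n/2}\prod_{k=1}^n\frac{(kb)!}{b!}.$$
By Stirling's formula and Euler–Maclaurin summation, for a real constant $k_\beta$,
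$$\log\frac{G_n}{n!}+b\big(e_0+\tfrac12\big)n^2=(b-1)n\log n+n\big[c_\beta+1+(b-1)\sigma(\log\sigma)\big]+e_\beta\log n+k_\beta+O(1/n).$$
The error has a full expansion in powers of $1/n$. Summing over the $n_j$ with multinomial weights, we obtain
$$Z_N^\chi=C_0(t)\,\mathcal N_N\sum_{n_j\ge0,\ \sum n_j=N}r_N(m)\,e^{-\beta N\sum m_j\ell_j}\;\mathbb E[\chi e^{H}],\qquad H=b\mathcal Q+(b-1)\rho(v).\tag{11}$$
Here $\mathbb E$ refers to $q$ independent Gaussian ensembles of sizes $n_j$, and $C_0=\sqrt{2\pi}\,e^{qk_\beta}\prod\varepsilon_j^{e_\beta}$.

The positive factor $r_N(m)$ collects the Stirling remainders. Since
$$0\le\sum_j n_j\log\frac{n_j}{N\varepsilon_j}\le\sum_j\frac{m_j^2}{N\varepsilon_j}\le C|m|,$$
we have $r_N(m)\le Ce^{C|m|}$, even when some $n_j=0$. For $|m|\le\log N$, it has a full expansion in $1/N$ with polynomial coefficients in $m$ and leading term one. The factors $e^{-\beta N\sum m_j\ell_j}$ have modulus one.

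### Step 2. Domination

Put $\xi_{jk}=\nu_j(\varphi_k)$. Expanding in Chebyshev series,
$$\mathcal Q=\xi\cdot A\xi+2\,\xi\cdot Bm+m\cdot B_0m,\qquad\rho(v)=\hat v\cdot\xi+v_0\cdot m .$$
The dot product is bilinear and $A$ is complex symmetric. We have $A_{jk,j'k'}=O(r^{-k-k'})$, and the entries of $B$ and $\hat v$ are $O(r^{-k})$.

Given any $m$ and any exponentially decaying sequence $\xi$, define
$$d\nu_j=\sum_k\sqrt{2k}\,\xi_{jk}T_k(x)\frac{dx}{\pi\sqrt{1-x^2}},\qquad \rho=\nu+\sum_j m_j\sigma_j.$$
By (6),
$$\mathcal Q(\xi,m)-\xi\cdot\xi=\Lambda(\gamma_*\rho,\gamma_*\rho).\tag{12}$$
For real $\xi$ it follows that $|\xi|^2-\operatorname{Re}\mathcal Q=\mathcal D(\gamma_*\rho)$.

The arcs are smooth and disjoint, so each coordinate $\xi_{jk}$ or $m_j$ equals $(\gamma_*\rho)(f)$ for some $f\in C_c^\infty(\mathbb C)$. Moreover $|(\gamma_*\rho)(f)|^2\le\frac1{2\pi}\|\nabla f\|_2^2\,\mathcal D(\gamma_*\rho)$. By density, the form $|\xi|^2-\operatorname{Re}\mathcal Q$ on $\ell^2\oplus\mathbb R^g$ is nonnegative with trivial kernel. It is a compact perturbation of the identity. Hence, for some $c_0\in(0,1)$,
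$$\operatorname{Re}\mathcal Q(\xi,m)\le(1-c_0)|\xi|^2-c_0|m|^2.\tag{13}$$

Return to the random $\xi$. Let $\xi^K$ be its truncation to $k\le K$, and put $|\xi|_*^2=\sum r^{-k}\xi_{jk}^2$. The coefficient bounds give
$$|\mathcal Q(\xi,m)-\mathcal Q(\xi^K,m)|\le Cr^{-K/2}(|\xi|_*^2+|m|^2),\qquad|\rho(v)|\le C(|\xi|_*+|m|).$$
So for any $\eta>0$ and sufficiently large $K$,
$$\operatorname{Re}H\le b(1-c_0)|\xi^K|^2+\eta|\xi|_*^2-\tfrac12bc_0|m|^2+C_\eta .\tag{14}$$

Choose $\alpha>1$ with $\theta=\alpha^2(1-c_0)<1$, and let $\alpha'$ be its conjugate exponent. Then choose $\eta\le c_1/(\alpha\alpha')$, then $K$, and finally $\delta$ so that both parts of Lemma 6 apply. Let $\mathcal A$ be the event that all $|x_a|\le1+\delta$. Hölder's inequality and independence give
$$\|1_{\mathcal A}\,e^H\|_{L^\alpha}\le Ce^{-c|m|^2}\qquad\text{for all }n_1,\dots,n_q.\tag{15}$$

Thus the sum in (11), with absolute values taken inside the expectation, is bounded. Lemma 5 now gives
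$$Z_N=Z_N^\chi+O(e^{-cN})\,|\mathcal N_N|.\tag{16}$$

### Step 3. The limiting Gaussian integral

Put $\kappa=(b-1)/\beta$ and $s_{jk}=s_k$. Let $\xi^\infty$ have independent Gaussian entries with means $\kappa s_{jk}$ and variance $1/\beta$. For $0\le u\le1$ set $\Phi_\infty(u,m)=\mathbb Ee^{uH(\xi^\infty,m)}$.

The operator $A$ is trace class, and $\operatorname{Re}A\le1-c_0$ by (13). So $1-uA$ is invertible. The finite-dimensional Gaussian formula passes to the limit, because (14) with small $\eta$ bounds the truncations in $L^\alpha$. It gives
$$\Phi_\infty(u,m)=\det(1-uA)^{-1/2}\exp\Big(uH(\kappa s,m)+bu^2\,f\cdot(1-uA)^{-1}f\Big),\qquad f=Bm+\kappa(\hat v+As).$$
The square root is continued from $u=0$. In particular $\Phi_\infty$ never vanishes.

The potential of $\rho_m$ is constant on each arc. So $\rho_m$ is the critical point of (12) at fixed $m$, with coordinates $\xi_m=(1-A)^{-1}Bm$. At $u=1$, the part of the exponent quadratic in $m$ is therefore
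$$b\,(m\cdot B_0m+\xi_m\cdot Bm)=b\,\Lambda(\rho_m,\rho_m).$$
The part linear in $m$ is
$$(b-1)\big[s\cdot(Bm+A\xi_m)+\hat v\cdot\xi_m+v_0\cdot m\big]=(b-1)\rho_m(\log\psi).$$
Here we used $Bm+A\xi_m=\xi_m$, the expansion of $\log\sigma$, and $\sum m_j=0$. Hence
$$\Phi_\infty(1,m)=\Phi_\infty(1,0)\exp\big(i\pi b\,m\cdot\tau m+(b-1)\rho_m(\log\psi)\big).\tag{17}$$
We set $C(t)=C_0(t)\,\Phi_\infty(1,0)$.

### Step 4. The expansion

Assume $|m|\le\log N$ and write $\langle P\rangle=\mathbb E[\chi e^{uH}P]$. An *observable of degree $l$* is $P=\int f\,d\nu^{\otimes l}$, with $f$ holomorphic on the $l$-fold product of the union of open ellipses. Equivalently, $P$ is a form of degree $l$ in $\xi$ whose coefficients are $O(r_1^{-k_1-\dots-k_l})$ for every $r_1<r$. On $\mathcal A$ we have $|P|\le C|\xi|_*^l$. Since $|e^{uH}|\le1+|e^H|$, (15) and Lemma 6(a) give $\langle P\rangle=O(1)$.

For $i=(j,k)$, apply (7) on copy $j$ with $h=h_k$ and $F=\chi e^{uH}P$. Write $\partial_i=\partial/\partial\xi_i$. By (8), up to a term containing $\chi_1'$,
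$$\beta\big\langle((1-uA)\xi)_iP\big\rangle=\big\langle\big(\beta u(Bm)_i+(b-1)(s_i+u\hat v_i)\big)P+\partial_iP\big\rangle+n_j^{-1}\langle\mathcal R_iP\rangle,\tag{18}$$
where
$$\mathcal R_iP=\big((1-b)\nu_j(h_k')+b\,h_k^{[1]}(\nu_j,\nu_j)\big)P+\sum_{k'}\nu_j(h_k\varphi_{k'}')\big(\partial_{jk'}P+uP\,\partial_{jk'}H\big).$$

The operator $(1-uA)^{-1}=1+uA(1-uA)^{-1}$ preserves the decay of coefficients. So any observable $Q$ of degree $l\ge1$ can be written as $\sum_i((1-uA)\xi)_iP_i$, with the same decay jointly in all indices. Apply (18) to $P_i$ and sum over $i$.

The resulting kernels come from holomorphic ones by differentiation, divided differences, multiplication, restriction to diagonals and integration against $\sigma_j$. They are therefore holomorphic on the same ellipses. The terms containing $\chi_1'$ require some $|x_a|>1+\delta/2$, so they total $O(e^{-cN})$ by Hölder's inequality. Thus
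$$\langle Q\rangle=\langle Q'\rangle+\sum_jn_j^{-1}\langle Q_j''\rangle+O(e^{-cN}).$$
Here $Q'$ and $Q''_j$ are sums of observables of degrees at most $l-1$ and $l+1$ respectively. Their coefficients are affine in $m$ and continuous in $(u,t)$.

Iterate this identity, starting from $H$. Each step lowers the degree or gains a factor $n_j^{-1}$. After finitely many steps, every term is a multiple of $\langle1\rangle$, carries $J+1$ such factors, or is exponentially small. Expanding $n_j^{-1}=(N\varepsilon_j+m_j)^{-1}$ gives
$$\partial_u\langle1\rangle=\langle H\rangle=\Big(\sum_{k=0}^JN^{-k}f_k(u,m)\Big)\langle1\rangle+O(N^{-J}).$$
The $f_k$ are polynomials in $m$, independent of $J$, with coefficients continuous in $(u,t)$.

By Gaussian integration by parts, $\xi^\infty$ satisfies (18) without its last term. Hence $f_0=\partial_u\log\Phi_\infty$, which is quadratic in $m$. At $u=0$ we have $\langle1\rangle=1+O(e^{-cN})$. Solving the linear differential equation gives
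$$\mathbb E[\chi e^H]=\Phi_\infty(1,m)\exp\Big(\sum_{k=1}^JN^{-k}\int_0^1f_k\,du\Big)+O\big(N^{-J}e^{C_1|m|^2}\big),\tag{19}$$
with $C_1$ independent of $J$.

Split the sum (11) at $|m|^2=M_0\log N$. By (15), the outer part is $O(N^{-cM_0/2})$. The corresponding tails of the theta series obey a bound of the same form, since $\operatorname{Im}\tau>0$. In the inner part, insert (17), (19) and the expansion of $r_N(m)$, and collect powers of $1/N$. This defines the $p_k$. Choosing first $M_0$ and then $J$ large makes all errors smaller than any prescribed power of $1/N$. Each $\Theta_N[p_k]$ is bounded, so (16) completes the proof. ∎

## 5. Proof of Theorem C

**Part 1.** Work in a small ball around a regular point $t^0$, and put $\Delta_N=\log|Z_N/\mathcal N_N|$. By Theorem B, $\Delta_N\le C$ for large $N$. We have $\Theta_N[1]=\vartheta_t(N\Psi(t))$, where
$$\vartheta_t(x,x')=\sum_{m\in\mathbb Z^g-x}\exp\big(i\pi b\,m\cdot\tau m-i\,m\cdot x'+(b-1)\rho_m(\log\psi)\big).$$
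The function $\vartheta_{t^0}(0,\cdot)$ is $2\pi\mathbb Z^g$-periodic with mean one. So there is $x_0'$ with $|\vartheta_t(0,x_0')|\ge\frac12$ for all $t$ near $t^0$.

By Lemma 4(c), every $t$ near $t^0$ lies within $O(1/N)$ of a point $t'$ with
$$N\Psi(t')\in\mathbb Z^g\times(x_0'+2\pi\mathbb Z^g).$$
At such a point $\Delta_N(t')\ge-C$. Therefore a fixed neighbourhood $\Omega$ of $t^0$ is covered by $O(N^{2d-2})$ balls of radius $C_2/N$ whose centres satisfy this lower bound. When $g=0$ the bound holds at every point.

On each doubled ball, $N^2E$ differs from an affine function by $O(1)$, and $N\operatorname{Re}\mathcal S$ varies by $O(1)$. So $\Delta_N$ differs there by $O(1)$ from a plurisubharmonic function.

We now use Hörmander's estimate [H, §4.4]: if $\phi$ is plurisubharmonic in the unit ball, $\phi<1$ and $\phi(0)=0$, then the integral of $e^{-\phi}$ over the ball of radius $\frac12$ is bounded by a dimensional constant. Rescaling and summing over the balls gives, for some $c>0$ and all large $N$,
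$$\int_\Omega e^{c|\Delta_N|}\le C .$$
By Markov's inequality and the Borel–Cantelli lemma, $\Delta_N=O(\log N)$ almost everywhere in $\Omega$. By Theorem A this holds almost everywhere in $\mathbb C^{d-1}$.

The functions $N^{-2}\log|Z_N|$ are plurisubharmonic. They are locally uniformly bounded above, as one sees from $|z-w|\le(1+|z|)(1+|w|)$. They converge almost everywhere to $-bE$, so the compactness theorem for plurisubharmonic functions gives convergence in $L^1_{\rm loc}$. Since $E$ is continuous by Lemma 3, $-E$ is plurisubharmonic.

In particular $E\in W^{1,1}_{\rm loc}$. By Theorem A and Lemma 4(a), its weak derivatives are $\partial_{t_k}E=\mu_t(z^k)$. These are continuous by Lemma 3, so $E$ is $C^1$.

**Part 2.** Convergence of the currents follows from Part 1 and the Poincaré–Lelong formula. Formula (1) is Lemma 4(a).

Since $E$ is $C^1$, integration by parts shows that the Riesz measure of $-E$ gives mass $o(r^{2d-3})$ to balls of radius $r\to0$, locally uniformly. It therefore vanishes on every submanifold of positive codimension. By Theorem A it vanishes on the critical set. A positive current is dominated by its trace, so the limit current is absolutely continuous.

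**Part 3.** If $g\ge1$, the holomorphic differential $z^{g-1}dz/\sqrt\Pi$ has a nonzero coefficient of $z^{-2}dz$. So (1) is positive for $k=l=1$. By Part 2, every nonempty open subset of the regular multi-cut region contains zeros of $Z_N$ for all large $N$. Hence each set
$$\{t:\ |Z_N(t)|<e^{-kN^2}\text{ for some }N\ge k\}$$
is open and dense in that region. Baire's theorem finishes the proof. ∎
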